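# Regular and linearly stable scalar wormholes in EiBI gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact wormholes supported by a single real scalar field in Eddington-inspired Born-Infeld (EiBI) gravity. They deform the known free-field "wormhole membrane" of the $\epsilon<0$ branch, whose center is a curvature singularity at finite affine distance. A non-negative self-interaction of arbitrarily small strength replaces that center with an asymptotically anti-de Sitter region. The resulting spacetimes are horizonless and geodesically complete, their curvature is bounded, and their matter has bounded stresses and obeys the weak energy condition. In an explicit parameter range, and with reflecting conditions at the anti-de Sitter end, we prove linear stability against the coupled gravitational and scalar perturbations of every multipole and both parities. This range contains positive-mass objects arbitrarily close to the Schwarzschild exterior. The proof rests on a factorization of the polar potential that holds for general static, spherical Einstein-scalar backgrounds.

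## I. Introduction

Horizonless compact objects provide alternatives against which the black hole interpretation of gravitational wave and imaging data can be tested [1]. To be credible, such an object should solve the equations of a definite theory, be free of singularities, be made of reasonable matter, and survive small perturbations. The simplest scalar candidate in General Relativity (GR), the Fisher-Janis-Newman-Winicour-Wyman solution [2], is both singular and unstable [3].

Metric-affine theories built from the Ricci tensor, such as EiBI gravity [4], modify the geometry where the energy density is large. Their equations can be mapped algebraically to those of GR [5]. Afonso [6], building on joint work with Olmo, Orazi and Rubiera-Garcia [7], applied this map to Wyman's solution. For negative Born-Infeld parameter $\epsilon$, the outcome is a horizonless object with finite energy density, interpreted as a membrane that carries particles between antipodal points. Its curvature is unbounded, however, and its stability was left open. The related scalar wormholes found in EiBI, $f(R)$ and $f(R,Q)$ gravity are geodesically incomplete [7–9].

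Other sources do better. Electromagnetic fields and anisotropic fluids support wormholes without exotic matter, some of them geodesically complete [10]. A nonlinear $\sigma$-model gives regular solutions, although these have a solid angle deficit and are horizonless only when the throat is smaller than $\sqrt{|\epsilon|}$ [11]. The closest stability analyses treat radial perturbations, for thin-shell wormholes in Palatini $f(R)$ gravity [12] and for self-interacting scalar configurations in GR [13,14]. We know of no wormhole in Ricci-based gravity that has been proved stable in all sectors.

Our aim is to supply one. We add to the matter Lagrangian of [6] a potential with strength $\alpha$ and shape parameter $p\in(0,\tfrac14)$. The solutions carry a free length $b$. Writing $c=\alpha b^2$, we prove the following.

1. For every $c>0$ and $\epsilon<0$, the solution is a horizonless, geodesically complete wormhole with bounded curvature, and it satisfies the weak energy condition. The solution of [6] is the member $c=0$.
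2. For $6p\le c<\tfrac12-2p$, the mass is positive and there is exactly one light ring. With reflecting boundary conditions, the solution is linearly stable in every sector.
3. For $c\le p/8$ and $p\le\tfrac1{16}$, the solution is unstable. The lower bound in item 2 therefore has the right order in $p$.

The GR seed is due to Anabalón and Oliva [15], and we use it in the form given by Cadoni and Franzin [16]. The perturbation equations are those of Jansen, Rostworowski and Rutkowski [17]. The new contributions are the regular EiBI geometry, the factorization of the polar potential, and the stability proof.

Sections II and III present the theory and its Einstein frame. The solutions and their geometry occupy Sec. IV, and the perturbations Sec. V. We close in Sec. VI with the questions that remain open.

## II. Eddington-inspired Born-Infeld gravity

We absorb $\kappa^2=8\pi G$ into the matter fields and set the cosmological constant to zero. The action is

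$$\mathcal S=\frac1\epsilon\int d^4x\left[\sqrt{-|g_{\mu\nu}+\epsilon R_{(\mu\nu)}(\Gamma)|}-\sqrt{-g}\right]-\frac12\int d^4x\sqrt{-g}\,L(X,\phi),\tag{1}$$

with $X=g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$. Throughout, $\epsilon=-\ell^2<0$. Independent variation of the metric and the connection [4,6] shows that $\Gamma$ is the Levi-Civita connection of an auxiliary metric $q_{\mu\nu}$ obeying

$$q_{\mu\nu}=g_{\mu\nu}-\ell^2R_{\mu\nu}(q),\qquad \sqrt{q/g}\;q^{\mu\lambda}g_{\lambda\nu}=\delta^\mu_\nu+\ell^2T^\mu{}_\nu ,\tag{2}$$

where $T^\mu{}_\nu=L_X\,g^{\mu\lambda}\partial_\lambda\phi\,\partial_\nu\phi-\tfrac12L\,\delta^\mu_\nu$. For the matter we take

$$L=\frac2{\ell^2}\left(1-\frac{\sqrt{1-\ell^2X}}{A}\right),\qquad A=1+\ell^2V(\phi),\tag{3}$$

which reduces to the canonical $X+2V$ for weak fields. Up to the sign convention for $V$, this class of Lagrangians was derived in [6], where only $V=0$ was solved.

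## III. Einstein frame

We recall the map of [5,6] with a short proof, since the stability analysis uses it in both directions. For a spacelike gradient of $\phi$, set

$$g_{\mu\nu}=A\,q_{\mu\nu}+\ell^2\partial_\mu\phi\,\partial_\nu\phi,\qquad Z=q^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi,\qquad C=A+\ell^2Z.\tag{4}$$

Then $X=Z/C$, $1-\ell^2X=A/C$ and $g/q=A^3C$. Both sides of the second equation in (2) have eigenvalue $(C/A^3)^{1/2}$ along the gradient and $(AC)^{-1/2}$ on its orthogonal complement. That equation determines $q_{\mu\nu}$ uniquely, as one sees by first taking its determinant, so it is equivalent to (4).

The first equation in (2) then becomes

$$R_{\mu\nu}(q)=\partial_\mu\phi\,\partial_\nu\phi+Vq_{\mu\nu},\tag{5}$$

which is GR with a canonical scalar. In each frame the scalar equation follows from the Bianchi identity wherever $d\phi\neq0$. The map (4) is smooth and invertible, so it also identifies the linearized solutions of the two theories.

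## IV. Solutions

**The seed.** Consider

$$ds_q^2=-f\,dt^2+f^{-1}dr^2+S^2d\Omega^2 .$$

With a prime denoting $d/dr$, define

$$h=S'/S,\qquad Q=S^2f,\qquad G=2fh-f',\qquad w=S^2G=4hQ-Q'.$$

Equation (5) and the scalar equation read

$$h'=-h^2-\tfrac12\phi'^2,\qquad w'=2,\qquad (Qh)'=1-S^2V,\qquad (Q\phi')'=S^2V_\phi .\tag{6}$$

Fix $0<p<\tfrac14$ and $\alpha\geq0$, and let $s=p(1-p)$ and $\vartheta=|\phi|/\sqrt{2s}$. The potential of [15,16] is

$$V=4\alpha I_0\Big\{p(1-4p)\sinh[(2-2p)\vartheta]-8s\sinh[(1-2p)\vartheta]+(1-p)(3-4p)\sinh[2p\vartheta]\Big\},\tag{7}$$

with $I_0=2/[(1-4p)(2-4p)(3-4p)]$. It vanishes like $|\phi|^5$ at the origin. Our solutions have $\phi>0$, and we have extended $V$ evenly to $\phi<0$.

From now on lengths are measured in units of the integration constant $b$, so $\alpha$ is replaced by $c=\alpha b^2$. On $r>1$ we use the abbreviations

$$u=r-1,\quad v=u+p,\quad \Delta=ru,\quad x=\frac ur,\quad \delta=\tfrac12-2p-c,\quad \beta=2(\delta+p)=1-2p-2c .$$

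The seed is

$$S=r\,x^p,\qquad \phi=-\sqrt{2s}\,\ln x,\qquad Q=\Delta+2c\,S^4I,\tag{8}$$

where

$$I=\int_r^\infty\frac{dr}{S^4}=\int_x^1(1-y)^2y^{-4p}dy=I_0-\frac{x^{1-4p}}{1-4p}+\frac{2x^{2-4p}}{2-4p}-\frac{x^{3-4p}}{3-4p}.$$

To verify it, note that

$$h=\frac v\Delta,\qquad \phi'^2=\frac{2s}{\Delta^2},\qquad w=2(u-\delta),\tag{9}$$

which satisfy the first two equations in (6). The third gives

$$S^2V=\frac{2c}{\Delta^2}\left(v\Delta-P\,S^4I\right),\qquad P=3v^2-s .\tag{10}$$

Expanded in powers of $x=e^{-\vartheta}$, this is (7). The fourth equation follows from the other three.

We need two properties of the seed. First, inserting $1\le y^{-4p}\le x^{-4p}$ in the integral $I$ gives

$$u+\tfrac23c\,u^{4p}\le Q\le \Delta+\tfrac23c\,r .\tag{11}$$

In particular $f>0$ for all $r>1$.

Second, $V>0$ when $c>0$. This is clear from (10) where $P\le0$. On the half-line where $P>0$,

$$\left(\frac{v\Delta}{PS^4}-I\right)'=-\frac{2s\Delta}{S^4P^2}<0 .$$

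The function in parentheses vanishes at infinity, so it is positive.

### A. Self-interacting scalar field in EiBI gravity

By Sec. III, the line element

$$ds^2_{EiBI}=(1+\ell^2V)\left(-f\,dt^2+\frac{dr^2}f+S^2d\Omega^2\right)+\frac{2s\,\ell^2}{\Delta^2}\,dr^2,\qquad r>1,\tag{12}$$

together with (8) and (10), is an exact solution of the theory (1), (3). At large $r$ one has $V=O(r^{-5})$ and $Z=O(r^{-4})$. The metric is therefore asymptotically flat, with the mass of the seed:

$$M=b\left(\tfrac12-p-\tfrac c3\right).\tag{13}$$

### B. Properties of the solution

Write (12) as $-N^2dt^2+dz^2+Y^2d\Omega^2$, where $z$ is proper distance. In the static orthonormal frame, the independent components of the Riemann tensor are the sectional curvatures

$$-\frac{N_{zz}}N,\qquad -\frac{Y_{zz}}Y,\qquad -\frac{N_zY_z}{NY},\qquad \frac{1-Y_z^2}{Y^2}.\tag{14}$$

The Kretschmann scalar is a sum of their squares with positive coefficients.

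#### 1. Case $\alpha=0$

Here $f=x^{1-2p}$, and (12) is the $\epsilon<0$ solution of [6]. In the notation of that work, $x=e^{-2\gamma y}$, $b=2\gamma$ and $1-2p=M/\gamma$, and its astrophysical regime is $p\ll1$.

Along radial null geodesics the affine parameter obeys $d\lambda\propto\sqrt C\,dr\sim x^{-1/2-p}dx$, which is integrable at $x=0$. In the same limit $Y\to0$ while $Y_z/Y$ stays finite, so the last entry of (14) diverges.

The finite affine time and the curvature divergence were both computed in [6]. Together they imply that these geodesics cannot be continued in any $C^2$ extension of the spacetime. Transfer to the antipodal point is thus an extra prescription imposed at a singularity.

#### 2. Case $\alpha>0$

Put $F_0=2cI_0$. Because $p<\tfrac14$, the term proportional to $c$ dominates $Q$ as $x\to0$, however small $c$ is. Hence

$$S^2\simeq x^{2p},\quad f\simeq F_0x^{2p},\quad V\simeq p(1-4p)F_0\,x^{2p-2},\quad Z\simeq 2sF_0\,x^{2p-2},\tag{15}$$

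and

$$ds^2_{EiBI}\simeq \ell^2p(1-4p)F_0\,x^{4p-2}\left(-F_0dt^2+d\Omega^2\right)+3p(1-2p)\,\ell^2\,\frac{dx^2}{x^2}.\tag{16}$$

The omitted factors are smooth functions of finitely many positive powers of $x$, and they equal one at $x=0$. These asymptotic relations may therefore be differentiated with $x\,\partial_x$.

It follows that $z$ covers the whole real line. As $z\to-\infty$, both $N$ and $Y$ grow like $e^{-z/\ell_{AdS}}$, where

$$\ell_{AdS}^2=\frac{3p}{1-2p}\,|\epsilon| .\tag{17}$$

The areal radius $Y$ diverges at both ends, so it has a positive minimum, which is a wormhole throat. The lapse $N$ is positive and tends to $1$ and $\infty$ at the two ends. Thus $N\ge N_{\min}>0$, and there is no horizon.

*Energy.* The eigenvalues found in Sec. III give the density and pressures

$$\rho=\frac1{\ell^2}\left(1-\frac1{\sqrt{AC}}\right),\qquad \rho+P_r=\frac Z{\sqrt{A^3C}},\qquad \rho+P_\perp=0 .$$

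Since $C>A>1$, we have $0<\rho<\ell^{-2}$, and the weak energy condition holds everywhere. The sum $\rho+P_r$ tends to zero at both ends, so all stresses are bounded.

*Curvature.* The four functions (14) are continuous and vanish as $z\to+\infty$. By (16), all four tend to $-\ell_{AdS}^{-2}$ as $z\to-\infty$. Every polynomial invariant of the Riemann tensor is therefore bounded, and the curvature at the inner end approaches that of anti-de Sitter space.

*Geodesics.* A geodesic with energy $E$ and angular momentum $J$ satisfies

$$\dot z^2=\frac{E^2}{N^2}-\frac{J^2}{Y^2}+\varsigma\le\frac{E^2}{N_{\min}^2}+1,$$

with $\varsigma=-1,0,1$ in the timelike, null and spacelike cases. The velocities $\dot t=E/N^2$ and $\dot\varphi=J/Y^2$ are bounded too. Over any finite affine interval, the geodesic and its tangent thus remain in a compact set, so the geodesic can be extended. **The spacetime is geodesically complete.**

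Light rings are the critical points of $N^2/Y^2=f/S^2$, whose derivative is $-w/S^4$. For $\delta>0$ there is exactly one, a maximum at $r=1+\delta$. A ray that crosses it inward continues into the anti-de Sitter region for an infinite affine time.

Finally, let $p\to0$ at fixed $c$ and $\ell$. On compact subsets of $r>1$, we have $S\to r$, $Q\to\Delta+\tfrac23cr$ and $V,\phi'\to0$, together with all derivatives. The metric (12) then tends to the Schwarzschild metric with $2M=b(1-\tfrac23c)$. If $c\to0$ as well, the limit is the entire exterior $r>2M$.

## V. Linear perturbations

In Secs. V A–C we prove stability in the range

$$6p\le c<\tfrac12-2p .\tag{18}$$

These inequalities imply $p<\tfrac1{16}$, $\delta>0$, $0<\beta<1$ and $M>0$.

### A. Master equations

By Sec. III, it suffices to perturb (5). For multipole number $j$, let

$$\Lambda=j(j+1),\qquad n=\Lambda-2,\qquad D=\Lambda-hw ,$$

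and denote $d/dr_*=f\,d/dr$ by a subscript $*$.

We use the following result of [17]. Up to gauge, the dynamical perturbations of a solution of (6) are determined by master fields $\Psi$ obeying

$$\partial_t^2\Psi=\Psi_{**}-U\Psi .\tag{19}$$

In the axial sector, $j\geq2$, there is one field, with $U=nf/S^2+S\,(1/S)_{**}$. In the polar sector with $j\ge2$ there are two, $\Psi=(\Psi_0,\Psi_2)$, and

$$U=fW+f\left(2fh^2-hG-\tfrac12f\phi'^2\right)\mathbb 1 ,$$

where the symmetric matrix $W$ has entries

$$\begin{aligned}
W_{00}&=\frac\Lambda{S^2}+V_{\phi\phi}+\frac{w\phi'(f'\phi'-2V_\phi)}D+\frac{f\phi'^2}{2D^2}\left[w^2(\phi'^2-2h^2)+4\Lambda(\Lambda-1)\right],\\
W_{02}&=\frac{\sqrt{\Lambda n/2}}{D^2}\Big\{f\phi'\left[w(\phi'^2-2h^2)+4h(\Lambda-1)\right]-2DV_\phi\Big\},\\
W_{22}&=\frac n{S^2}\left(\frac{2\Lambda}D-1\right)+\frac{nf}{D^2}\left[\Lambda\phi'^2+2h^2(n-2D)\right].
\end{aligned}\tag{20}$$

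These are Eqs. (3.9), (3.12)–(3.14) and (3.24) of [17], for four dimensions, spherical symmetry and no gauge field. In the notation of that work, $\zeta=\eta=1$, $k^2=j(j+1)$, $\mathcal F=w/S$, $\mathcal D=2D$, and the potential is $2V$. In $W_{22}$ we have substituted $f'=2fh-w/S^2$ and $hw=\Lambda-D$.

For polar $j=0,1$, only $\Psi_0$ is dynamical, and its potential is $U_{00}$ (Appendix B.2 of [17]). For $j=0$ the factors of $w$ cancel, leaving the familiar radial expression [3]

$$W_{00}=V_{\phi\phi}+\frac{2\phi'V_\phi}h+\frac{\phi'^2}{h^2}\left(V-S^{-2}\right).$$

The remaining perturbations are stationary shifts of the mass and angular momentum.

The inner end lies at finite $r_*$, so (19) needs a boundary condition there. We adopt the reflecting condition given by the Friedrichs extension [18]. It is defined by closing the quadratic form

$$\mathcal E[\Psi]=\int\left(|\Psi_*|^2+\Psi^TU\Psi\right)dr_*$$

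on smooth fields of compact support. For such fields and any smooth symmetric matrix $\Sigma(r)$, integration by parts gives the $S$-deformation identity [19]

$$\mathcal E=\int\left(|\Psi_*-\Sigma\Psi|^2+\Psi^T\mathcal M\Psi\right)dr_*,\qquad \mathcal M=U-\Sigma_*-\Sigma^2 .\tag{21}$$

Our task is to find a $\Sigma$ that makes $\mathcal M$ positive definite. In the axial sector, $\Sigma=-fh$ gives $\mathcal M=nf/S^2>0$, in agreement with the general result of [17]. The polar sector requires more work.

### B. Factorization of the polar potential

This subsection uses only (6), so it applies to any potential wherever $f$, $\phi'$ and $D$ are nonzero. Define

$$\xi=\frac{(f\phi')'}{\phi'},\quad \nu=\frac{fw\phi'^2}{2D},\quad \sigma_0=\xi-\nu,\quad \sigma_2=fh\left(1-\frac nD\right),\quad \tau=\sqrt{\frac{\Lambda n}2}\,\frac{f\phi'}D .$$

We claim that

$$U=\bar\Sigma_*+\bar\Sigma^2+\begin{pmatrix}\dfrac{\Lambda f}{S^2}+G(\sigma_0-fh)&0\\0&\dfrac{\Lambda nf}{S^2D}\end{pmatrix},\qquad 
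\bar\Sigma=\begin{pmatrix}\sigma_0&-\tau\\-\tau&\sigma_2\end{pmatrix}.\tag{22}$$

In vacuum, the $22$ entry reduces to Chandrasekhar's form of the Zerilli potential [20].

To prove (22), we first obtain from (6)

$$(fh)'=fh^2-hG-\tfrac12f\phi'^2,\qquad V_\phi=\phi'(\xi+2fh),\qquad D'=\tfrac12w\phi'^2-h(D-n).$$

The last relation says that $D_*=D(\nu-\sigma_2)$. Differentiating the definitions then gives

$$\begin{aligned}
\tau_*&=\tau(\sigma_0+\sigma_2),\\
\sigma_{2*}&=\sigma_2^2+\tau^2-\tfrac12f^2\phi'^2+\frac{f(D-\Lambda)(D-n)}{S^2D},\\
\xi_*&=-\xi^2-G\xi+fV_{\phi\phi}+2f^2h^2+f^2\phi'^2,\\
\nu_*&=\nu(2\xi-f'-\nu+\sigma_2)+\frac{f^2\phi'^2}D .
\end{aligned}\tag{23}$$

*The $02$ entry.* The square bracket in $W_{02}$ equals $2D'+4hD$. Hence $U_{02}=-2\tau_*=-\tau_*-\tau(\sigma_0+\sigma_2)$, as required.

*The $22$ entry.* In the new variables,

$$U_{22}=2\sigma_2^2+2\tau^2-\tfrac12f^2\phi'^2+\frac{f\left[\Lambda n+(D-\Lambda)(D-n)\right]}{S^2D}.$$

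Subtracting $\sigma_{2*}+\sigma_2^2+\tau^2$ leaves $\Lambda nf/(S^2D)$.

*The $00$ entry.* Here

$$\begin{aligned}U_{00}={}&\frac{\Lambda f}{S^2}+fV_{\phi\phi}+2f^2h^2-fhG-\tfrac12f^2\phi'^2+2\nu(\nu+f'-2\xi-4fh)\\&+\frac{f^2\phi'^2}{D^2}\left[2\Lambda(\Lambda-1)-(\Lambda-D)^2\right].\end{aligned}$$

Using (23), $f'=2fh-G$ and $\nu fh=f^2\phi'^2(\Lambda-D)/(2D)$, we find

$$U_{00}-\sigma_{0*}-\sigma_0^2-\tau^2=\frac{\Lambda f}{S^2}+G(\sigma_0-fh)+\frac{f^2\phi'^2}{D^2}\,\mathcal B,$$

where

$$\mathcal B=2\Lambda(\Lambda-1)-(\Lambda-D)^2-\tfrac12(\Lambda-D)(5D+n)-\tfrac32D^2+D-\tfrac12\Lambda n .$$

Since $n=\Lambda-2$, the polynomial $\mathcal B$ vanishes identically. This proves (22).

The first diagonal term of the remainder in (22) has no definite sign, so we deform once more. Let $\Sigma$ be $\bar\Sigma$ with $\sigma_0$ replaced by $\sigma_0+\chi$, where $\chi=(w+k)/S^2$ and $k(r)$ is a free function. Put $m=-h-\phi''/\phi'$, so that $\sigma_0=f(h-m)-G-\nu$. Subtracting $\chi_*+2\sigma_0\chi+\chi^2$ from the $00$ remainder and using $w'=2$, we get

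$$\mathcal M=\begin{pmatrix}f\mathcal T/S^2&\tau\chi\\ \tau\chi&\Lambda nf/(S^2D)\end{pmatrix},\qquad
\mathcal T=n-k'-\frac{k^2}Q+(w+2k)\left(m+\frac{w\phi'^2}{2D}\right).\tag{24}$$

For $j\ge2$ and $D>0$, this matrix is positive definite exactly when its Schur complement is positive, that is, when

$$\hat{\mathcal T}\equiv\mathcal T-\frac{\phi'^2(w+k)^2}{2D}=n-k'-\frac{k^2}Q+m(w+2k)-\frac{\phi'^2k^2}{2D}>0 .\tag{25}$$

For $j=0,1$ we need only $\mathcal T>0$. When $D>0$, this also follows from (25).

### C. Positivity

For the background (8),

$$m=\frac{r-p}\Delta<\frac1u,\qquad m-\frac1v=\frac{\phi'^2}{2h}=\frac s{\Delta v}>0 .\tag{26}$$

A single inequality will cover all multipoles. In the range (18), we claim that

$$\mathcal K\equiv\omega'-m\omega^2+\frac1v-\frac\beta Q>0,\qquad\text{where}\qquad \omega=\sqrt{\frac{(1-\beta)u}v}.\tag{27}$$

Since $m<1/u$, we have $\mathcal K>\omega'+\beta(1/v-1/Q)$, and $\omega'>0$. By (11) and (18), $Q\ge u+4p\,u^{4p}$. Let $u_0=4^{-1/(4p)}$.

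For $u\ge u_0$, this bound gives $Q\ge v$, and (27) follows.

For $u<u_0$, note that $u_0/p^2$ increases with $p$ on $(0,\tfrac1{16}]$ and equals $1$ at $p=\tfrac1{16}$. Hence $u_0\le p^2$ and $v\le p(1+p)$. Using also $1-\beta\ge14p$, we obtain

$$\frac{\sqrt u}Q\le\frac{u^{1/2-4p}}{4p}\le\frac{\sqrt{u_0}}p\le1,\qquad 
\sqrt u\,\omega'=\frac{p\sqrt{1-\beta}}{2v^{3/2}}\ge\frac{\sqrt{14}}{2(1+p)^{3/2}}>1 .$$

Thus $\omega'>1/Q>\beta/Q$, which completes the proof of (27).

*Radial perturbations.* For $j=0$ we have $n=-2$ and $w/D=-1/h$. Both $\sigma_0$ and $\mathcal T$ are then smooth across $w=0$, and the $00$ entry of (24) holds there by continuity. Equations (9) and (26) give

$$\mathcal T=-k'-\frac{k^2}Q+\frac{2k-\beta}v .\tag{28}$$

With $k=\beta/(1+\omega)$,

$$\frac{(1+\omega)^2}\beta\,\mathcal T=\omega'-\frac\beta Q+\frac{1-\omega^2}v\ge\mathcal K>0 .$$

*Nonradial perturbations.* For $j\ge1$ we have $n\geq0$, and

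$$\Delta D=n\Delta+2(1-p)u+2\delta v>2\delta v>0 .$$

So $D>0$, and by (26), $\phi'^2/(2D)\le(m-1/v)/(2\delta)$. Take $k=2\delta/(1+\omega)$ in (25) and drop the positive term $n+2mu$. Since $2\delta<\beta$,

$$\frac{(1+\omega)^2}{2\delta}\,\hat{\mathcal T}\ge\omega'-\frac{2\delta}Q+m(1-\omega^2)-\left(m-\frac1v\right)\ge\mathcal K>0 .$$

Hence $\mathcal M$ is positive definite at every radius in every sector. The Friedrichs operator is therefore non-negative, and (19) conserves the positive energy $\|\partial_t\Psi\|^2+\mathcal E[\Psi]$. By (21), this energy controls the $H^1$ norm of $\Psi$ on any compact radial interval, and therefore its supremum there.

**In the range (18), there are no exponentially growing perturbations, and every finite-energy master field stays bounded for all time on compact radial intervals.**

For fixed couplings $(\alpha,p)$, the range (18) is an interval of masses, because $dM/db=\beta/2>0$ there. It also contains the sequence $c=6p\to0$, along which (12) converges to the Schwarzschild exterior.

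### D. Weak self-interaction

A lower bound on $c$ is necessary. Take $j=0$ and $k=0$, so that $\Sigma=[\ln(S/v)]_*$. Writing $\Psi_0=S\zeta/v$, Eqs. (21) and (28) give

$$\mathcal E=\int_1^\infty\left(\frac Q{v^2}\,\zeta'^2-\frac\beta{v^3}\,\zeta^2\right)dr .$$

Choose $\zeta=u/v$ and use the upper bound in (11). The integrals are elementary:

$$p^2\mathcal E\le\frac1{20}+\frac p{30}+\frac{2c}{15p}+\frac c{30}-\frac\beta{12}=\frac1{30}\left[\frac{4c}p+6(p+c)-1\right].\tag{29}$$

This is negative for $0\le c\le p/8$ and $p\le\tfrac1{16}$.

Since $\zeta=O(u)$ at the inner end and $Q/v^2\to1$ at infinity, $\zeta$ can be cut off at both ends with an arbitrarily small change in $\mathcal E$. Every self-adjoint extension then has negative spectrum, so exponentially growing perturbations exist.

In particular, the membrane of [6] is unstable in its astrophysical regime. It inherits the known instability of Wyman's solution [3].

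## VI. Conclusions and perspectives

The free-field object of [6] is the singular member of a family of exact EiBI solutions. Any positive value of the coupling $\alpha$ turns it into a traversable wormhole that is geodesically complete, has bounded curvature and stresses, and satisfies the weak energy condition. The mechanism is visible in (15): the potential diverges at the same rate as the kinetic term, so the factor $1+\ell^2V$ sends the singularity of the auxiliary metric to infinite physical distance.

Stability needs more than regularity. For $p<\tfrac1{16}$, it fails when $c\le p/8$ and holds in all sectors when $6p\le c<\tfrac12-2p$. The stable objects have a single light ring, and for suitable couplings they approximate the Schwarzschild exterior arbitrarily well. None of these statements restricts the ratio of the mass to the Born-Infeld length.

We have not decided stability for $p/8<c<6p$ or for $c\ge\tfrac12-2p$. The stability result is linear and assumes the Friedrichs boundary condition. Waves trapped between the light ring and the reflecting end should be long-lived, so the nonlinear evolution needs a separate study, as does rotation. Finally, the factorization (22) and the criterion (25) do not depend on the form of the potential, and they could be applied to the polar stability of other scalar solitons and hairy black holes.
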